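\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\h}{{\sf h}}
\newcommand{\e}{{\sf e}}
\newcommand{\E}{{\sf E}}
\newcommand{\oo}{{\sf o}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\bd}{{\mathbf\Delta}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
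\newcommand{\st}[1]{\smallskip\noindent{\bf #1.}}

\title[A short proof of the regularity of harmonic maps]{On the Lipschitz regularity of harmonic maps from $\RCD(K,N)$ to $\CAT(0)$ spaces:\\ a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gigli's theorem that a harmonic map $u$ from an open subset $U$ of an $\RCD(K,N)$ space to a $\CAT(0)$ space $\Y$ satisfies $\Delta\frac{|\dd u|^2}2\geq K|\dd u|^2$ and
\[
\Lip(u|_B)\leq \frac{C(K^-R^2,N)}r\inf_{\oo\in\Y}\sqrt{\fint_{2B}\sfd_\Y^2(u,\oo)\,\dd\mm}
\]
on balls $B$ of radius $r<R$ with $2B\subset U$. The function $\sfd_\Y(u(x),u(y))$ obeys a sub-mean value inequality for every coupling of two heat kernels, up to an error that is a function of $x$ plus a function of $y$, both small in $L^1$. Iterating this inequality yields both conclusions. No Hopf-Lax formula, perturbation of minimizers or comparison between notions of Laplacian is needed.
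\end{abstract}

\maketitle

\section{Introduction}

Eells and Sampson \cite{ES64} observed that the energy density of a harmonic map is a subsolution of a linear elliptic equation when the domain has Ricci curvature bounded from below and the target has non-positive sectional curvature. The resulting interior Lipschitz estimate depends on the domain only through its dimension and its Ricci bound, which suggests that smoothness should play no role.

For singular targets and smooth domains, Lipschitz continuity was proved by Gromov-Schoen \cite{GS92} and Korevaar-Schoen \cite{KS93}; see also \cite{LW26} for a recent elementary treatment of the heat flow on smooth domains. Singular domains are harder. Zhang-Zhu \cite{ZZ18} settled the case of Alexandrov spaces, and Zhang-Zhong-Zhu \cite{ZZZ19} used the same method to get a Bochner-type inequality on smooth domains. After Gigli-Tyulenev \cite{GT21} constructed the Korevaar-Schoen energy on $\RCD(K,N)$ spaces, Lipschitz regularity in that setting was obtained independently by Gigli \cite{G23} and Mondino-Semola \cite{MS22}. This note gives a new proof of the main result of \cite{G23}:

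\begin{theorem}[{\cite[Theorem 1.1]{G23}}; see Theorem \ref{thm:main}]\label{thm:intro}
Let $U$ be an open subset of an $\RCD(K,N)$ space $(\X,\sfd,\mm)$, $N<\infty$, with $\mm(\X\setminus U)>0$, and let $u$ be a harmonic map from $U$ to a $\CAT(0)$ space $(\Y,\sfd_\Y)$. Then
\begin{equation}\label{eq:ZZZ}\tag{ZZZ}
\bd\frac{|\dd u|^2}2\geq K|\dd u|^2\qquad\text{on }U
\end{equation}
distributionally. Moreover, $u$ has a representative such that
\begin{equation}\label{eq:lip}
\Lip(u|_B)\leq \frac{C(K^-R^2,N)}r\inf_{\oo\in\Y}\sqrt{\fint_{2B}\sfd_\Y^2(u,\oo)\,\dd\mm}
\end{equation}
whenever $B=B_r(x)$, $0<r<R$ and $2B=B_{2r}(x)\subset U$.
\end{theorem}

Put $w(x,y):=\sfd_\Y(u(x),u(y))$. The proofs known to us follow the scheme of \cite{ZZ18}, as do the recent extensions to $\CAT(\kappa)$ targets \cite{Ge26} and to the heat flow \cite{HZZ26}. One bounds the Laplacian of a Hopf-Lax envelope such as $x\mapsto\inf_y\{\sfd^2(x,y)/2t-w(x,y)\}$, using second order information on $u$ at $x$ and at a minimizer $y$. This information is available only almost everywhere, and the minimizer could lie in the exceptional set. The main difficulty is to move it out of that set. This is done in \cite{G23} by a variational principle based on Regular Lagrangian Flows and optimal maps, and in \cite{MS22} by an estimate of Alexandrov-Bakelman-Pucci type.

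We avoid the difficulty by never looking at a minimizer. For every coupling $\pi$ of the heat kernels $\h_\tau\delta_x$ and $\h_\tau\delta_y$, Proposition \ref{prop:two} gives
\begin{equation}\label{eq:idea}
w^2(x,y)\leq\int w^2\,\dd\pi+\eps_\tau(x)+\eps_\tau(y),\qquad\text{with}\qquad\|\eps_\tau\|_{L^1}=o(\tau).
\end{equation}
To see how this is used, take $K=0$ and disregard the boundary of $U$. Then $\pi$ can be chosen so that it does not increase the distance between the two points. Hence a bound
\[
w^2(x,y)\leq a(x)+b(y)\qquad\text{for }\sfd(x,y)<s
\]
implies the same bound with $\h_\tau a+\eps_\tau$ and $\h_\tau b+\eps_\tau$ in place of $a$ and $b$. After $t/\tau$ steps the accumulated error has $L^1$ norm $\frac t\tau\,o(\tau)$, so it disappears as $\tau\downarrow0$. For $M_s(x):=\esssup_{B_s(x)}w(x,\cdot)$ we are left with
\begin{equation}\label{eq:idea2}
M_s^2\leq\h_t(M_s^2).
\end{equation}
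The $L^1$ norm of $M_s^2/s^2$ is controlled by the energy, so \eqref{eq:idea2} with $t=1$ is a Lipschitz estimate. Dividing \eqref{eq:idea2} by $s^2$ and letting first $s\downarrow0$ and then $t\downarrow0$ gives \eqref{eq:ZZZ}. The precise version, with a cut-off and any $K$, is Theorem \ref{thm:prop}. It takes the place of Sections 3--5 and of most of Section 6.3 of \cite{G23}.

The argument has the following debts.
\begin{itemize}[leftmargin=*]
\item[-] Combining an asymptotic mean value inequality for $\sfd_\Y^2(u,p)$ with a quadrilateral comparison in $\Y$ is an idea of \cite{ZZ18}. Doing so with heat kernels, and bringing in the Ricci bound through their contraction in Wasserstein distance, is due to \cite{MS22,G23}. What we add is the $L^1$ form \eqref{eq:idea} of the inequality and its iteration.
\item[-] Gradient estimates by coupling are classical on manifolds, see Cranston \cite{Cr91} and, for harmonic maps, Kendall \cite{Ke98}. Sturm \cite{St05} used Wasserstein contraction to propagate Lipschitz bounds along a nonlinear heat semigroup defined by iterated barycenters. Our iteration is in the same spirit, but it acts directly on the energy minimizer and constructs neither a process nor a flow of maps. The cut-off is handled as in Bernstein's method.
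\item[-] Lemmas \ref{le:var}, \ref{le:rad} and \ref{le:heat} are known, the last one in its pointwise form. We give references next to each of them, and we prove all three.
\end{itemize}
The results used without proof are the general facts about $\RCD$ and $\CAT(0)$ spaces listed in Section \ref{se:prel}, none of which concerns maps, and the construction of the energy in \cite{GT21}, which is needed to state the theorem.

\section{Preliminaries}\label{se:prel}

\subsection{$\RCD$ spaces and their heat flow}
Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,N)$ space with $N<\infty$ and $\supp\mm=\X$, not reduced to a point. It is proper and geodesic. Balls are open, and $C$ denotes constants depending only on $N$ and on an upper bound for $K^-:=\max\{-K,0\}$.

We use the minimal weak upper gradient $|\dd f|$, its polarization $\la\dd f,\dd g\ra$ and the Laplacian $\Delta$, with their locality, chain and Leibniz rules \cite{G15}. We write $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, and likewise for maps. For locally Lipschitz $f$ one has $|\dd f|\leq\lip f$ a.e. Given $f\in W^{1,2}_{loc}(U)$ and $g\in L^1_{loc}(U)$, the notation $\bd f\geq g$ on $U$ means
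\[
-\int\la\dd f,\dd\varphi\ra\,\dd\mm\geq\int g\varphi\,\dd\mm\qquad\text{for all }\varphi\in\Lip_c(U),\ \varphi\geq0.
\]
Integrating by parts, this implies the distributional inequality as defined in \cite{G23}.

The heat flow $\h_t=e^{t\Delta}$ is a strongly continuous contraction semigroup on $L^1$ and on $L^2$. It has a symmetric kernel $p_t$, and $\h_t\delta_x:=p_t(x,\cdot)\mm$ is a probability measure \cite{AGS14,AGMR15}. For Borel $f$, bounded or non-negative, we always take $\h_tf(x):=\int f\,\dd\h_t\delta_x$. We need the following five facts.

\st{Contraction} For all $x,y\in\X$ and $t>0$ there is a coupling $\pi$ of $\h_t\delta_x$ and $\h_t\delta_y$ such that
\begin{equation}\label{eq:coupling}
\sfd(x',y')\leq e^{-Kt}\sfd(x,y)\qquad\text{for $\pi$-a.e. }(x',y').
\end{equation}
This is the $W_\infty$-contraction of Savar\'e \cite[Section 4]{Sa14}. Also, for $f\in\Lip_c(\X)$ the function $\h_tf$ is Lipschitz and satisfies the Bakry-\'Emery estimate \cite{AGS14,AGMR15}
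\begin{equation}\label{eq:BE}
(\lip\h_tf)^2\leq e^{-2Kt}\h_t(|\dd f|^2)\qquad\text{everywhere on }\X.
\end{equation}

\st{Volume and kernel bounds} For $\lambda\geq1$, $s>0$ and $t\in(0,1]$ we have \cite{St06,JLZ16}
\begin{equation}\label{eq:gauss}
\mm(B_{\lambda s}(x))\leq\lambda^Ne^{C\lambda s}\mm(B_s(x)),\qquad\quad p_t(x,y)\leq\frac{C}{\mm(B_{\sqrt t}(x))}e^{-\frac{\sfd^2(x,y)}{5t}}.
\end{equation}
Summing over the annuli $B_{j\sqrt t}(x)\setminus B_{(j-1)\sqrt t}(x)$ we get, for Borel $g\geq0$, integers $J\geq0$ and $t\in(0,1]$,
\begin{equation}\label{eq:annuli}
\int_{\X\setminus B_{J\sqrt t}(x)}g\,\dd\h_t\delta_x\leq C\sum_{j>J}e^{-j}\fint_{B_{j\sqrt t}(x)}g\,\dd\mm.
\end{equation}

\st{Blow-up} There is an integer $d\in[1,N]$ such that for a.e.\ $x$ the pointed spaces $(\X,\sfd/\sqrt t,\mm/\mm(B_{\sqrt t}(x)),x)$ converge as $t\downarrow0$ to $\R^d$ with the measure $\mathcal L^d/\omega_d$, where $\omega_d$ is the volume of the unit ball \cite{MN19,BS20}. Heat kernels converge along converging sequences of spaces and points \cite[Section 3]{AHT18}. Thus, with $\gamma(\sigma):=\omega_d(4\pi)^{-d/2}e^{-\sigma^2/4}$, for a.e.\ $x$ and every $\sigma>0$ we have, as $t\downarrow0$,
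\begin{equation}\label{eq:blow}
\frac{\mm(B_{\sigma\sqrt t}(x))}{\mm(B_{\sqrt t}(x))}\to\sigma^d,\qquad
\sup_{y\in B_{\sigma\sqrt t}(x)}\Big|\mm(B_{\sqrt t}(x))\,p_t(x,y)-\gamma\Big(\frac{\sfd(x,y)}{\sqrt t}\Big)\Big|\to0.
\end{equation}

\st{Cut-off functions} By a \emph{cut-off function} we mean $\eta\in\Lip_c(\X)\cap D(\Delta)$ with $0\leq\eta\leq1$ and $\Delta\eta\in L^\infty$. For $x\in\X$ and $1\leq j\leq11$ there is one with
\begin{equation}\label{eq:cut}
\eta=1\text{ on }B_j(x),\qquad\supp\eta\subset B_{j+1}(x),\qquad|\dd\eta|+|\Delta\eta|\leq C.
\end{equation}
Indeed, cover $B_j(x)$ by at most $C$ balls of radius $\frac13$ centered in it. By \cite[Lemma 3.1]{MN19} there are cut-off functions $\eta_i$ with these derivative bounds, equal to $1$ on the balls and supported in their doubles. Take $\eta:=1-\prod_i(1-\eta_i)$.

\st{Local boundedness} If $s\leq1$, and $f\geq0$ satisfies $\bd f\geq0$ on $B_{2s}(x)$, then
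\begin{equation}\label{eq:moser}
\esssup_{B_s(x)}f^2\leq C\fint_{B_{2s}(x)}f^2\,\dd\mm.
\end{equation}
This is the De Giorgi-Moser estimate \cite[Chapter 8]{BB11}. It applies because $\X$ is locally doubling and supports a local Poincar\'e inequality \cite{Ra12}.

\subsection{$\CAT(0)$ spaces}
A complete geodesic space $(\Y,\sfd_\Y)$ is $\CAT(0)$ if distances between points of any geodesic triangle are at most the corresponding ones in the Euclidean triangle with the same side lengths. Geodesics are then unique and depend continuously on their endpoints. Let $[p,P]_\alpha$ be the point at time $\alpha\in[0,1]$ on the geodesic from $p$ to $P$. With $a:=\sfd_\Y(p,P)$ and $b:=\sfd_\Y(p,Q)$, the definition and the law of cosines give
\begin{equation}\label{eq:tri}
\sfd_\Y^2([p,P]_\alpha,[p,Q]_\beta)\leq\alpha\beta\big(\sfd_\Y^2(P,Q)-(a-b)^2\big)+(\alpha a-\beta b)^2.
\end{equation}
We also use Reshetnyak's inequality \cite[Proposition 2.4]{St03}: for all $P,Q,P',Q'\in\Y$,
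\begin{equation}\label{eq:quad}
\sfd_\Y^2(P',Q)+\sfd_\Y^2(P,Q')\leq\sfd_\Y^2(P,P')+\sfd_\Y^2(Q,Q')+2\,\sfd_\Y(P,Q)\,\sfd_\Y(P',Q').
\end{equation}

\section{A propagation principle on $\RCD$ spaces}\label{se:prop}

This section is about real-valued functions only. The data are the following.
\begin{itemize}[leftmargin=*]
\item[-] A cut-off function $\eta$. We fix a bounded Borel representative $\psi\geq0$ of $6|\dd\eta|^2+2|\Delta\eta|$.
\item[-] A bounded Borel function $w:\X\times\X\to[0,\infty)$. We put
\[
M_s(x):=\esssup_{y\in B_s(x)}w(x,y),
\]
which is non-decreasing in $s$ and, by Fubini's theorem, Borel in $x$.
\item[-] A Borel set $G\subset\X$ of full measure such that
\begin{equation}\label{eq:G}
w(x,y)\leq M_s(x)\qquad\text{whenever }y\in G\text{ and }\sfd(x,y)<s.
\end{equation}
\item[-] Borel functions $\eps_\tau:\X\to[0,\infty]$, $\tau\in(0,1]$, with $\|\eps_\tau\|_{L^1(\X)}=o(\tau)$ as $\tau\downarrow0$, such that
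\begin{equation}\label{eq:two}
2w^2(x,y)\leq2w(x,y)\int w\,\dd\pi+\eps_\tau(x)+\eps_\tau(y)
\end{equation}
whenever $x\in\supp\eta$, $\sfd(x,y)<1$ and $\pi$ is a coupling of $\h_\tau\delta_x$ and $\h_\tau\delta_y$.
\end{itemize}

\begin{theorem}[Propagation principle]\label{thm:prop}
Let $\kappa:=e^{K^-}$. For all $t\in(0,1]$ and $s\in(0,1/\kappa]$,
\begin{equation}\label{eq:prop}
\eta^2M_s^2\leq\h_t\big(\eta^2M^2_{e^{-Kt}s}\big)+\int_0^t\h_\sigma\big(\psi M_{\kappa s}^2\big)\,\dd\sigma\qquad\mm\text{-a.e.}
\end{equation}
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1)$ and put
\[
\theta:=\eta^2+\delta,\qquad W(x,y):=\theta(x)w^2(x,y),\qquad L:=\sup w^2,\qquad g:=\psi M_{\kappa s}^2\in L^1(\X).
\]

\st{Step 1: one time step} Multiply \eqref{eq:two} by $\theta(x)\leq2$ and use Young's inequality in the form
\[
2\theta(x)\,w(x,y)\,w(x',y')\leq W(x',y')+\frac{\theta^2(x)}{\theta(x')}\,w^2(x,y).
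\]
With $c_\tau:=\theta^2\big(\h_\tau(1/\theta)-1/\theta\big)$ the result is
\[
W(x,y)\leq\int W\,\dd\pi+c_\tau(x)w^2(x,y)+2\eps_\tau(x)+2\eps_\tau(y).
\]
By the chain rule, $1/\theta-1/\delta$ is in $D(\Delta)$ and its Laplacian is bounded with compact support. So as $\tau\downarrow0$ the functions $c_\tau/\tau$ converge in $L^1(\X)$ to
\[
\theta^2\Delta\frac1\theta=\frac{2|\dd\theta|^2}\theta-\Delta\theta=\Big(\frac{8\eta^2}{\theta}-2\Big)|\dd\eta|^2-2\eta\Delta\eta\leq\psi.
\]
Therefore $\tilde\eps_\tau:=2\eps_\tau+L(c_\tau-\tau\psi)^+$ has $L^1$ norm $o(\tau)$. If $x\in\supp\eta$, $y\in G$ and $\sfd(x,y)<\kappa s$, then by \eqref{eq:G} every coupling $\pi$ of $\h_\tau\delta_x$ and $\h_\tau\delta_y$ satisfies
\begin{equation}\label{eq:step}
W(x,y)\leq\int W\,\dd\pi+\tau g(x)+\tilde\eps_\tau(x)+\tilde\eps_\tau(y).
\end{equation}

\st{Step 2: iteration} Let $n\geq1$, $\tau:=t/n$ and $s_k:=e^{-K(n-k)\tau}s$ for $k=0,\dots,n$, so that $s_k\leq\kappa s$. Define
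\[
a_0:=\eta^2M_{s_0}^2+\delta L,\qquad a_{k+1}:=\h_\tau a_k+\tau g,\qquad b_0:=0,\qquad b_{k+1}:=\h_\tau b_k+\tilde\eps_\tau,
\]
and note that $a_k\geq\delta L$ and $b_k\geq0$. We claim that
\begin{equation}\label{eq:ind}
W(x,y)\leq a_k(x)+b_k(x)+b_k(y)\qquad\text{for all }x,y\in G\text{ with }\sfd(x,y)<s_k.
\end{equation}
For $k=0$ this follows from \eqref{eq:G}. Assume it for some $k<n$, and let $x,y\in G$ with $\sfd(x,y)<s_{k+1}$. If $x\notin\supp\eta$, then $W(x,y)\leq\delta L\leq a_{k+1}(x)$. If $x\in\supp\eta$, take $\pi$ as in \eqref{eq:coupling}. It is concentrated on pairs at distance less than $e^{-K\tau}s_{k+1}=s_k$. It is also concentrated on $G\times G$, since its marginals are absolutely continuous. We can thus integrate \eqref{eq:ind} and get
\[
\int W\,\dd\pi\leq\h_\tau a_k(x)+\h_\tau b_k(x)+\h_\tau b_k(y).
\]
Inserting this in \eqref{eq:step} proves \eqref{eq:ind} for $k+1$.

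\st{Step 3: the limit} As $n\to\infty$ we have $\|b_n\|_{L^1}\leq n\|\tilde\eps_{t/n}\|_{L^1}\to0$. Moreover
\[
a_n=\h_t\big(\eta^2M^2_{e^{-Kt}s}\big)+\delta L+\tau\sum_{k=0}^{n-1}\h_{k\tau}g,
\]
and the Riemann sums converge in $L^1$ to $\int_0^t\h_\sigma g\,\dd\sigma$. Along a subsequence, both limits hold at every point of a set $G'\subset G$ of full measure. Call $H$ the right hand side of \eqref{eq:prop}. Then \eqref{eq:ind} with $k=n$ gives
\[
\eta^2(x)w^2(x,y)\leq H(x)+\delta L\qquad\text{for all }x,y\in G'\text{ with }\sfd(x,y)<s.
\]
Take the essential supremum in $y$ and let $\delta\downarrow0$ along a sequence.
\end{proof}

\section{Harmonic maps from $\RCD(K,N)$ to $\CAT(0)$ spaces}

\subsection{Reminders: Sobolev maps and their energy}
Let $U\subset\X$ be open and bounded and let $\Y$ be $\CAT(0)$. The space $L^2(U;\Y)$ consists of the essentially separably valued Borel maps $v$ with $\sfd_\Y(v,\oo)\in L^2(U)$ for some $\oo\in\Y$. Such a map is in $W^{1,2}(U;\Y)$ if there is $g\in L^2(U)$ such that $\phi\circ v\in W^{1,2}(U)$ and $|\dd(\phi\circ v)|\leq g$ a.e.\ for every $1$-Lipschitz $\phi:\Y\to\R$. The least such $g$ is $|\dd v|$. The approximate energy densities, defined when $B_s(x)\subset U$, and the Korevaar-Schoen energy are
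\[
k_s[v](x):=\fint_{B_s(x)}\frac{\sfd_\Y^2(v(x),v(y))}{s^2}\,\dd\mm(y),\qquad
\E(v):=\sup_{\substack{\varphi\in C_c(U)\\0\leq\varphi\leq1}}\limsup_{s\downarrow0}\int\varphi\,k_s[v]\,\dd\mm.
\]

\begin{theorem}[{\cite[Theorems 3.13 and 5.7, Proposition 6.7]{GT21}}]\label{thm:GT}
A map $v\in L^2(U;\Y)$ belongs to $W^{1,2}(U;\Y)$ if and only if $\E(v)<\infty$. In this case there is $\e[v]\in L^1(U)$ such that
\[
(d+2)\,k_s[v]\to\e[v]\qquad\text{a.e.\ and in $L^1_{loc}(U)$ as }s\downarrow0,
\]
and $(d+2)\E(v)=\int_U\e[v]\,\dd\mm$. If $\Y=\R$, then $\e[v]=|\dd v|^2$.
\end{theorem}

In the notation of \cite{GT21,G23}, $\e[v]=(d+2)\,{\rm e}_2[v]^2$. A map $u\in W^{1,2}(U;\Y)$ is \emph{harmonic} if $\E(u)\leq\E(v)$ for every $v\in W^{1,2}(U;\Y)$ with $\sfd_\Y(u,v)\in W^{1,2}_0(U)$. On an unbounded open set this is required on bounded open subsets, so in Theorem \ref{thm:intro} we may assume that $U$ is bounded. We shall only use competitors that agree with $u$ outside a compact subset of $U$.

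\subsection{First regularity results}
From now on $u\in W^{1,2}(U;\Y)$ is harmonic and $\e:=\e[u]$. The next lemma goes back to \cite{GS92,Jo97}. For $\RCD$ domains see \cite{GN21} and, for the value of the constant, \cite[Section 6.1]{G23}.

\begin{lemma}[First variation]\label{le:var}
For every $p\in\Y$ the function $\rho:=\sfd_\Y(u,p)$ is in $L^\infty_{loc}(U)$, and
\[
|\dd\rho|^2\leq\e,\qquad\bd\rho\geq0,\qquad\bd\rho^2\geq2\e\qquad\text{on }U.
\]
\end{lemma}

\begin{proof}
The first inequality follows from $k_s[\rho]\leq k_s[u]$. Let $\alpha:U\to[0,1]$ be Borel, equal to $1$ outside a compact subset of $U$, and such that $\alpha\rho\in W^{1,2}(U)$. Put $v(x):=[p,u(x)]_{\alpha(x)}$. By \eqref{eq:tri},
\begin{equation}\label{eq:comp}
k_s[v](x)\leq\Big(\sup_{B_s(x)}\alpha^2\Big)\big(k_s[u](x)-k_s[\rho](x)\big)+k_s[\alpha\rho](x).
\end{equation}
So $v$ has finite energy. Since $\sfd_\Y(u,v)=\rho-\alpha\rho\in W^{1,2}_0(U)$, we have $\int_U(\e[v]-\e)\,\dd\mm\geq0$.

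Fix $\varphi\in\Lip_c(U)$, $\varphi\geq0$, and a small $t>0$. First choose $\alpha$ so that $\alpha\rho=(\rho-t\varphi)^+$, with $\alpha=1$ on $\{\rho=0\}$. Bounding the supremum in \eqref{eq:comp} by $1$ and letting $s\downarrow0$ we find
\[
\e[v]-\e\leq|\dd(\rho-t\varphi)|^2-|\dd\rho|^2.
\]
Integrating, dividing by $t$ and letting $t\downarrow0$ gives $\bd\rho\geq0$. By \eqref{eq:moser}, $\rho$ is locally bounded, and so $\rho^2\in W^{1,2}_{loc}(U)$.

Next choose $\alpha:=1-t\varphi$. As $\alpha$ is continuous, \eqref{eq:comp} now gives
\[
\e[v]-\e\leq\alpha^2(\e-|\dd\rho|^2)+|\dd(\alpha\rho)|^2-\e=(\alpha^2-1)\e-t\alpha\la\dd\rho^2,\dd\varphi\ra+t^2\rho^2|\dd\varphi|^2.
\]
Integrating, dividing by $t$ and letting $t\downarrow0$ gives $\bd\rho^2\geq2\e$.
\end{proof}

The following fact is needed only to write \eqref{eq:ZZZ} with $|\dd u|$ instead of $\lip u$. It is due to Cheeger \cite{Ch99} for functions, and is deduced in \cite[Section 6.2]{G23} from the theory of metric differentials. The heat flow gives a direct proof.

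\begin{lemma}\label{le:rad}
If $v\in W^{1,2}(U;\Y)$ is locally Lipschitz, then $\lip v=|\dd v|$ a.e.\ on $U$.
\end{lemma}

\begin{proof}
For $1$-Lipschitz $\phi$ we have $|\dd(\phi\circ v)|\leq\lip(\phi\circ v)\leq\lip v$, so $|\dd v|\leq\lip v$ a.e. For the converse, let $V$ be open with compact closure in $U$ and let $\Lambda>\Lip(v|_V)$. Put $g:=|\dd v|^2$ on $V$ and $g:=\Lambda^2$ elsewhere, and let $x\in V$ be a Lebesgue point of the bounded function $g$. Extend $\sfd_\Y(v(\cdot),v(x))$ from $V$ to a $\Lambda$-Lipschitz function $f\in\Lip_c(\X)$. Then $|\dd f|^2\leq g$ a.e.

Fix $\lambda\in(0,1)$. For $y\in V$ close to $x$ put $s:=\sfd(x,y)$ and $\tau:=(\lambda s)^2$. By \eqref{eq:annuli} with $J=0$ we have $|\h_\tau f-f|\leq C\Lambda\lambda s$ everywhere. Applying \eqref{eq:BE} along a geodesic from $x$ to $y$ we obtain
\[
\frac{\sfd_\Y(v(y),v(x))}{s}=\frac{f(y)-f(x)}s\leq C\Lambda\lambda+e^{-K\tau}\sup_{\sfd(z,x)\leq s}\sqrt{\h_\tau g(z)}.
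\]
Again by \eqref{eq:annuli},
\[
|\h_\tau g(z)-g(x)|\leq C\sum_{j\geq1}e^{-j}\fint_{B_{j\lambda s}(z)}|g-g(x)|\,\dd\mm.
\]
These averages are at most $\Lambda^2$. Each of them tends to $0$ as $s\downarrow0$, uniformly for $\sfd(z,x)\leq s$, because $B_{j\lambda s}(z)$ is contained in $B_{(j+1)s}(x)$ and has comparable measure. Hence $\lip v(x)\leq C\Lambda\lambda+|\dd v|(x)$, and we let $\lambda\downarrow0$.
\end{proof}

\subsection{The Lipschitz estimate and the Zhang-Zhong-Zhu inequality}\label{se:main}
Fix $\oo\in\Y$ and a ball $B=B_r(\hat x)$ with $r<R$ and $2B\subset U$. If $u=\oo$ a.e.\ on $2B$ there is nothing to prove on this ball. Otherwise we multiply $\sfd$, $\mm$ and $\sfd_\Y$ by constants so that, writing $B_j:=B_j(\hat x)$,
\[
B=B_6,\qquad2B=B_{12},\qquad\mm(B_{12})=1,\qquad\int_{B_{12}}\sfd_\Y^2(u,\oo)\,\dd\mm=1.
\]
The curvature bound becomes $Kr^2/36$, which we call $K$ again. Thus the constants $C$ depend only on $N$ and on the original $K^-R^2$. Inequality \eqref{eq:ZZZ} is invariant under these scalings, and \eqref{eq:lip} reduces to $\Lip(u|_{B_6})\leq C$.

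By \eqref{eq:gauss} we have $\mm(B_s(x))\geq s^N/C$ for $x\in B_{11}$ and $s\leq1$. Apply Lemma \ref{le:var} with $p=\oo$. Using \eqref{eq:moser} with $s=\frac12$, and testing $\bd\rho^2\geq2\e$ with the function given by \eqref{eq:cut} for $j=11$, we get
\begin{equation}\label{eq:basic}
\esssup_{B_{11}}\sfd_\Y(u,\oo)\leq C,\qquad\int_{B_{11}}\e\,\dd\mm\leq C.
\end{equation}
We can now choose the data for Section \ref{se:prop}.
\begin{itemize}[leftmargin=*]
\item[-] $\bar u:\X\to\Y$ is any Borel map with separable image such that $\bar u=u$ a.e.\ on $B_{11}$, $\bar u=\oo$ outside $B_{11}$, and $\sfd_\Y(\bar u,\oo)\leq C$ everywhere. We put $w(x,y):=\sfd_\Y(\bar u(x),\bar u(y))$.
\item[-] $G$ is the set of $y$ such that $(y,\bar u(y))$ lies in the support of $({\rm Id},\bar u)_*\mm$. It has full measure by separability. If $y\in G$, then for each $\delta>0$ the set of $z\in B_\delta(y)$ with $w(y,z)<\delta$ has positive measure, which gives \eqref{eq:G}.
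\item[-] $\eta$ is given by \eqref{eq:cut} with center $\hat x$ and $j=8$. Thus $\psi\leq C\one_{B_9\setminus B_8}$ a.e.
\end{itemize}
Write $k_s(x):=s^{-2}\fint_{B_s(x)}w^2(x,\cdot)\,\dd\mm$ for all $s>0$. For $s\leq1$ this equals $k_s[u]$ a.e.\ on $B_{10}$. Lemma \ref{le:var} with $p=\bar u(x)$ and \eqref{eq:moser} give
\begin{equation}\label{eq:Mk}
M_s^2(x)\leq Cs^2k_{2s}(x)\qquad\text{for }x\in B_9,\ s\leq1.
\end{equation}

It remains to verify \eqref{eq:two}. The first step is to recover $\e$ from the heat kernel. The a.e.\ version of the next lemma is in \cite{G23,MS22}; we need convergence in $L^1$.

\begin{lemma}\label{le:heat}
Let $q_\tau(x):=\int w^2(x,\cdot)\,\dd\h_\tau\delta_x$. Then $q_\tau/\tau\to2\e$ in $L^1(B_{10})$ as $\tau\downarrow0$.
\end{lemma}

\begin{proof}
Since $k_s$ converges in $L^1(B_{10})$ as $s\downarrow0$ and $k_s\leq Cs^{-2}$, the quantity $S:=\sup_{s>0}\|k_s\|_{L^1(B_{10})}$ is finite. For $J\in\N$ let $q_\tau^J(x)$ be the part of the integral defining $q_\tau(x)$ taken over $B_{J\sqrt\tau}(x)$. By \eqref{eq:annuli},
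\begin{equation}\label{eq:tail}
\tau^{-1}\|q_\tau-q_\tau^J\|_{L^1(B_{10})}\leq CS\sum_{j>J}j^2e^{-j}\qquad\text{for }\tau\leq1.
\end{equation}
Let $x\in B_{10}$ be a point where \eqref{eq:blow} holds and $(d+2)k_s(x)\to\e(x)<\infty$. Let $\nu_\tau$ be the image of the measure $\frac{w^2(x,\cdot)}{\tau\,\mm(B_{\sqrt\tau}(x))}\mm$ under the map $\sfd(x,\cdot)/\sqrt\tau$. For every $\sigma>0$,
\[
\nu_\tau([0,\sigma))=\sigma^2k_{\sigma\sqrt\tau}(x)\,\frac{\mm(B_{\sigma\sqrt\tau}(x))}{\mm(B_{\sqrt\tau}(x))}\ \to\ \e(x)\frac{\sigma^{d+2}}{d+2}.
\]
So $\nu_\tau$ converges weakly to $\e(x)\sigma^{d+1}\dd\sigma$ on bounded intervals, and by \eqref{eq:blow}
\[
\frac{q_\tau^J(x)}\tau=\int_{[0,J)}\gamma\,\dd\nu_\tau+o(1)\ \to\ \e(x)\int_0^J\gamma(\sigma)\sigma^{d+1}\,\dd\sigma.
\]
This limit also holds in $L^1(B_{10})$: by \eqref{eq:gauss} we have $q_\tau^J/\tau\leq C_Jk_{J\sqrt\tau}$, and the right hand side converges in $L^1(B_{10})$. We conclude by letting $J\to\infty$, using \eqref{eq:tail} and
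\[
\int_0^\infty\gamma(\sigma)\sigma^{d+1}\,\dd\sigma=\frac1d\int_{\R^d}|z|^2(4\pi)^{-d/2}e^{-|z|^2/4}\,\dd z=2.\qedhere
\]
\end{proof}

\begin{proposition}[Two-point inequality]\label{prop:two}
There are Borel functions $\eps_\tau:\X\to[0,\infty]$ with $\|\eps_\tau\|_{L^1(\X)}=o(\tau)$ such that \eqref{eq:two} holds for all $x,y\in B_{10}$ and every coupling $\pi$ of $\h_\tau\delta_x$ and $\h_\tau\delta_y$.
\end{proposition}

\begin{proof}
Let $\zeta$ be given by \eqref{eq:cut} with center $\hat x$ and $j=10$. For $p\in\bar u(\X)$ put $f_p:=\sfd_\Y^2(\bar u,p)$. Then $0\leq f_p\leq C$, and Lemma \ref{le:var} gives $|\dd f_p|\leq C\sqrt\e$ and $\bd f_p\geq2\e$ on $B_{11}$. For every Lipschitz $\varphi\geq0$ on $\X$ it follows that
\[
\begin{split}
-\int\la\dd(\zeta f_p),\dd\varphi\ra\,\dd\mm&=-\int\la\dd f_p,\dd(\zeta\varphi)\ra\,\dd\mm+\int\varphi\big(2\la\dd f_p,\dd\zeta\ra+f_p\Delta\zeta\big)\,\dd\mm\\
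&\geq\int F\varphi\,\dd\mm,
\end{split}
\]
where $F:=2\e\,\one_{B_{10}}-C(1+\sqrt\e)\one_{B_{11}\setminus B_{10}}\in L^1(\X)$ does not depend on $p$. Choose $\varphi=\h_\sigma\varphi_0$ with $0\leq\varphi_0\in\Lip_c(\X)$ and integrate over $\sigma\in(0,\tau)$. As $\varphi_0$ is arbitrary, we get $\h_\tau(\zeta f_p)-\zeta f_p\geq F_\tau$ a.e., where $F_\tau$ is a real-valued Borel representative of $\int_0^\tau\h_\sigma F\,\dd\sigma$. Since $f_p\geq\zeta f_p$, with equality on $B_{10}$,
\begin{equation}\label{eq:mean0}
\h_\tau f_p\geq f_p+F_\tau\qquad\text{a.e.\ on }B_{10}.
\end{equation}
The set $\bar u(\X)$ is separable and $p\mapsto f_p$ is continuous in the uniform norm. Hence \eqref{eq:mean0} holds for all $p\in\bar u(\X)$ outside a single Borel null set $Z_\tau$.

Define $\eps_\tau:=\infty$ on $Z_\tau$ and $\eps_\tau:=\one_{B_{10}}|q_\tau-F_\tau|$ elsewhere. Both $q_\tau/\tau$ and $F_\tau/\tau$ tend to $2\e$ in $L^1(B_{10})$, by Lemma \ref{le:heat} and by the strong continuity of the heat flow. So $\|\eps_\tau\|_{L^1}=o(\tau)$, and
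\[
f_p(x)+q_\tau(x)\leq\h_\tau f_p(x)+\eps_\tau(x)\qquad\text{for all }x\in B_{10},\ p\in\bar u(\X).
\]
Use this at $x$ with $p=\bar u(y)$ and at $y$ with $p=\bar u(x)$, add, and apply \eqref{eq:quad}:
\[
\begin{split}
2w^2(x,y)+q_\tau(x)+q_\tau(y)&\leq\int\big(w^2(x',y)+w^2(x,y')\big)\,\dd\pi(x',y')+\eps_\tau(x)+\eps_\tau(y)\\
&\leq q_\tau(x)+q_\tau(y)+2w(x,y)\int w\,\dd\pi+\eps_\tau(x)+\eps_\tau(y).
\end{split}
\]
The terms $q_\tau$ are finite and cancel.
\end{proof}

Since $\supp\eta\subset B_9$, all the assumptions of Section \ref{se:prop} are met, and we can finish the proof of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
The harmonic map $u$ has a locally Lipschitz representative, which satisfies \eqref{eq:lip}. Moreover $|\dd u|^2\in W^{1,2}_{loc}(U)$ and \eqref{eq:ZZZ} holds.
\end{theorem}

\begin{proof}\ 

\st{Lipschitz estimate} Let $x\in B_7$. By \eqref{eq:gauss} we have $p_1(x,\cdot)\leq C$, and $p_\sigma(x,z)\leq C\sigma^{-N/2}e^{-1/(5\sigma)}\leq C$ for $z\notin B_8$ and $\sigma\leq1$. So Theorem \ref{thm:prop} with $t=1$ and \eqref{eq:Mk} give, for $s\leq1/\kappa$,
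\[
M_s^2\leq C\int_{B_9}M_{\kappa s}^2\,\dd\mm\leq Cs^2\int_{B_9}k_{2\kappa s}\,\dd\mm\qquad\text{a.e.\ on }B_7.
\]
By Theorem \ref{thm:GT} and \eqref{eq:basic}, the last integral is at most $C$ for all $s$ smaller than some $s_*>0$, which may depend on $u$. Using rational values of $s$ and \eqref{eq:G}, we find a subset of $B_7$ of full measure on which
\[
w(x,y)\leq C\sfd(x,y)\qquad\text{whenever }\sfd(x,y)<s_*.
\]
This subset is dense and $\Y$ is complete, so $u$ has a continuous representative for which the same bound holds on all of $B_7$.

Now let $x,y\in B_6$. If $\sfd(x,y)\leq2$, a geodesic from $x$ to $y$ stays in $B_7$, and subdividing it gives $\sfd_\Y(u(x),u(y))\leq C\sfd(x,y)$. If $\sfd(x,y)>2$, the same follows from \eqref{eq:basic}. Thus $\Lip(u|_{B_6})\leq C$. The continuous representatives obtained from different choices of $B$ and $\oo$ agree on overlaps. They define a locally Lipschitz representative on $U$ that satisfies \eqref{eq:lip}.

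\st{Zhang-Zhong-Zhu inequality} Take $\bar u$ equal to this representative on $B_{11}$, where it is Lipschitz. On $B_9$ the functions $M_s/s$, $s\leq1$, are then uniformly bounded, and $\limsup_{s\downarrow0}M_s/s=\lip u$, also when $s$ is restricted to the rationals. Divide \eqref{eq:prop} by $s^2$ and let $s\downarrow0$ along the rationals. By the reverse Fatou lemma and Lemma \ref{le:rad}, the bounded and compactly supported function $\Phi:=\eta^2|\dd u|^2$ satisfies
\[
\Phi\leq e^{-2Kt}\h_t\Phi+\kappa^2\int_0^t\h_\sigma\big(\psi|\dd u|^2\big)\,\dd\sigma\qquad\text{a.e., for every }t\in(0,1].
\]
Equivalently,
\begin{equation}\label{eq:last}
\frac{\Phi-\h_t\Phi}t\leq\frac{e^{-2Kt}-1}t\,\h_t\Phi+\frac{\kappa^2}t\int_0^t\h_\sigma\big(\psi|\dd u|^2\big)\,\dd\sigma.
\end{equation}
As $t\downarrow0$ the right hand side converges in $L^2(\X)$ to $-2K\Phi+\kappa^2\psi|\dd u|^2$. Multiplying \eqref{eq:last} by $\Phi\geq0$ and integrating, we see that $t^{-1}\int\Phi(\Phi-\h_t\Phi)\,\dd\mm$ stays bounded. By the spectral theorem, $\Phi\in W^{1,2}(\X)$.

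Finally, multiply \eqref{eq:last} by a non-negative $\varphi\in\Lip_c(B_8)$, integrate and let $t\downarrow0$. On $B_8$ we have $\psi=0$ and $\Phi=|\dd u|^2$ a.e., so
\[
\int\la\dd|\dd u|^2,\dd\varphi\ra\,\dd\mm\leq-2K\int|\dd u|^2\varphi\,\dd\mm.
\]
This is \eqref{eq:ZZZ} in a neighbourhood of $\hat x$. Since $\hat x\in U$ is arbitrary, a Lipschitz partition of unity gives \eqref{eq:ZZZ} on $U$.
\end{proof}

\end{document}
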